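\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Ortho{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\PO{\mathrm{P}\Omega}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Products of commutators in isotropic orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric bilinear form of rank at least $5$ over a field of characteristic other than $2$, with Witt index $\nu\geq 1$ and anisotropic part of rank $d$.
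We prove that every element of the simple group $\PO(b)$ is a product of
$1+\lceil (d-2)/(4\nu)\rceil$ commutators, and that this number is optimal for every pair $(d,\nu)$.

For a given field, we compute the commutator length of each element, up to an error of one, in terms of the anisotropic part.
As an application, three commutators suffice over number fields. We also find the exact commutator width in odd rank at least $7$ over non-dyadic local fields.
\end{abstract}

\noindent\emph{AMS Classification:} 15A23, 11E57, 20F12, 20G15

\vskip 2mm
\noindent\emph{Keywords:} Orthogonal group, Commutator width, Ore's problem, Gauss decomposition, Witt index, Residue forms

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field of characteristic other than $2$. We fix a non-degenerate symmetric bilinear form $b$ on an $n$-dimensional space $V$ over $\F$, and we put $q(x):=b(x,x)$. The form $b$ is assumed to be isotropic. Let $\Omega(b)$ be the derived subgroup of $\Ortho(b)$, and $\PO(b)$ the quotient of $\Omega(b)$ by its center. When $n\geq 5$ the group $\PO(b)$ is simple \cite{Dieudonne}.

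The length problem asks how many elements of a prescribed kind are needed to write the elements of a group. Two involutions suffice in $\Ortho(b)$, by a theorem of Wonenburger \cite{Wonenburger}. De Seguins Pazzis \cite{dSP} described the products of two unipotent isometries of index $2$, and deduced that three such factors suffice in symplectic groups. In the orthogonal case, his answer depends on the Witt classes of certain forms attached to the isometry.

This article deals with the length problem for commutators $[\sigma,\rho]:=\sigma\rho\sigma^{-1}\rho^{-1}$. We write $\cl_G(g)$ for the least number of commutators of $G$ whose product is $g$. The supremum of these numbers is the \textbf{commutator width} $\cw(G)$. The following results are known.

\begin{theo}[\cite{LOST,EG}]\label{theo:known}
Every element of a finite non-abelian simple group is a commutator. So is every non-central element of a simply connected Chevalley group over an infinite field.
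\end{theo}

The first statement is Ore's conjecture. Infinite simple groups can have a larger width \cite{BargeGhys}, and the case of non-split algebraic groups is recorded as open in \cite{KKP}. For orthogonal groups, Hahn \cite{Hahn} studied products of commutators of reflections, and Kn\"uppel and Thomsen \cite{KT} studied short products of involutions and of commutators. For linear groups over a skew field $D$, Gvozdevsky \cite{Gvozdevsky} gave upper and lower estimates in terms of the commutator width of $D^*$. Our aim is to find the optimal bound for isotropic orthogonal groups.

\subsection{A review of orthogonal groups}

The facts below are classical \cite{Dieudonne,Lam}. Fix a Witt decomposition
$$V=H_1\,\bot\cdots\bot\, H_\nu\,\bot\, V_0,$$
where $V_0$ is anisotropic of dimension $d$ and $H_i$ is spanned by a hyperbolic pair $(e_i,f_i)$, that is, $q(e_i)=q(f_i)=0$ and $b(e_i,f_i)=1$.

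The reflection along an anisotropic vector $x$ is denoted by $\tau_x$. The spinor norm $\theta:\Ortho(b)\to\F^*/\F^{*2}$ takes $\tau_x$ to the class of $q(x)$. For $n\geq 3$ one has $\Omega(b)=\SO(b)\cap\Ker\theta$, and the only isometries that stabilize every isotropic line are $\pm\id$. We set $\ell(g):=\rk(g-\id)$. Every $h\in\Ortho(V_0)$ is a product of $\ell(h)$ reflections, and it has no eigenvalue in $\F$ besides $\pm1$.

Put $W:=\Vect(e_1,\dots,e_\nu)$ and $W':=\Vect(f_1,\dots,f_\nu)$. For $A\in\GL(W)$ and $h\in\Ortho(V_0)$, let $[A;h]$ be the isometry that extends $A$ and $h$ and stabilizes $W'$. Its spinor norm is $\det(A)\,\theta(h)$. Let $U^+$ be the group of the isometries that act trivially on $W$ and on $W^\bot/W$, and define $U^-$ likewise from $W'$. Both are subgroups of $\Omega(b)$.

We call $(A,h)$ a \textbf{Gauss component} of $g$ if $g$ is conjugate in $\Ortho(b)$ to an element of $U^-[A;h]U^+$. If $g\in\Omega(b)$, this forces $\det h=1$ and $\det A\in\theta(h)$.

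\subsection{Main results}

Set
$$\gamma(d,\nu):=1+\left\lceil\frac{d-2}{4\nu}\right\rceil .$$

\begin{theo}\label{theo:upper}
If $n\geq 5$ and $\nu\geq 1$, then $\cw(\PO(b))\leq\gamma(d,\nu)$.

If moreover $\F$ is infinite and $d\geq1$, then $\Omega(b)$ has a conjugacy class $C=C^{-1}$ such that $C^{2\gamma(d,\nu)}$ contains all the non-central elements.
\end{theo}

\begin{theo}\label{theo:sharp}
Let $\nu\geq 1$ and $d\geq0$ satisfy $d+2\nu\geq5$. Let $k_0$ be any field of characteristic other than $2$. Over $k_0(t_1,\dots,t_d)$, let $b$ be the orthogonal sum of $\nu$ hyperbolic planes and of $\langle t_1,\dots,t_d\rangle$. Then $\cw(\PO(b))=\gamma(d,\nu)$.
\end{theo}

Thus, for a given pair $(d,\nu)$, the analogue of Ore's conjecture holds over all fields if and only if $d\leq2$. A large Witt index does not remove the obstruction. The same criterion applies to Thompson's property, which asks that the group be the square of a conjugacy class, if we restrict to infinite fields and $d\geq 1$.

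Next, we consider an individual element over an individual field. Denote by $X(\gamma,j)$ the set of the elements of $\SO(V_0)$ that are products of $\gamma$ commutators of $\Ortho(V_0)$ and of at most $j$ reflections. The order of the factors is immaterial, because both kinds of factors are stable under conjugation.

\begin{theo}\label{theo:element}
Assume that $\F$ is infinite and that $d\geq1$ and $\nu\geq1$. Every $g\in\Omega(b)\setminus\{\pm\id\}$ has a Gauss component $(A,h)$. For any such component, the least $\gamma\geq1$ for which $h\in X(\gamma,4\gamma\nu)$ satisfies
$$\gamma\leq\cl_{\Ortho(b)}(g)\leq\cl_{\Omega(b)}(g)\leq\gamma+1.$$
\end{theo}

Over many fields this leads to a bound that does not involve $d$.

\begin{cor}\label{cor:uinv}
Let $n\geq5$ and $\nu\geq1$. If every anisotropic form over $\F(\sqrt{-1})$ has rank at most $u$, then $\cw(\PO(b))\leq1+\lceil u/(2\nu)\rceil$. In particular, over a number field the width is at most $3$, and it is at most $2$ if $\nu\geq2$.
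\end{cor}

Finally, we settle the first case beyond $d\leq2$ over arithmetic fields.

\begin{theo}\label{theo:arith}
Let $\F$ be a non-archimedean local field of odd residue characteristic, or a global field in which $-1$ is not a square at any dyadic place (for instance $\Q$). Assume that $d=3$ and $\nu\geq2$. Then $\cw(\PO(b))$ equals $1$ if $V_0$ becomes isotropic over $\F(\sqrt{-1})$, and it equals $2$ otherwise.
\end{theo}

A form of odd rank over a non-archimedean local field has $d\in\{1,3\}$. So, for $p$ odd and $b$ of odd rank at least $7$ over $\Q_p$, the width is $2$ if $b$ is non-split and $p\equiv1 \pmod 4$, and it is $1$ in all other cases.

We do not treat anisotropic forms or characteristic $2$, and for a general field we do not remove the error of one in Theorem \ref{theo:element}.

\subsection{Structure of the article}

Section \ref{section:Gauss} shows how far the Gauss components of an isometry can be prescribed. The general method is due to Sourour \cite{Sourour} and to Ellers and Gordeev \cite{EG}. What is specific here is that each hyperbolic plane can absorb two reflections of $V_0$. Section \ref{section:upper} derives Theorems \ref{theo:upper} and \ref{theo:element} and Corollary \ref{cor:uinv}.

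The lower bound in Theorem \ref{theo:sharp} is proved in Section \ref{section:lower}. We build a class function on the orthogonal group of a valued field, with values in a power of $\Z/2$, and we show that multiplication by a commutator changes at most $4\nu$ of its coordinates. The model for this argument is the Milnor--Wood inequality \cite{Milnor,Wood}, and the norms that we use go back to Goldman and Iwahori \cite{GI}. Section \ref{section:arith} contains the proof of Theorem \ref{theo:arith}.

\section{Gauss components}\label{section:Gauss}

In this section we assume that $\F$ is infinite and that $d\geq1$ and $\nu\geq1$.

\subsection{Splitting off a hyperbolic plane}

Let $(e,f)$ be a hyperbolic pair, and put $V':=\{e,f\}^\bot$. For $a\in\F^*$ and $h\in\Ortho(V')$, let $m(a,h)$ be the isometry that extends $h$ and takes $(e,f)$ to $(ae,a^{-1}f)$. For $x\in V'$, the Eichler transformation $E_{e,x}$ is defined by
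$$e\mapsto e,\qquad f\mapsto f+x-\tfrac12q(x)e,\qquad y\mapsto y-b(x,y)e\quad(y\in V').$$
These maps form a subgroup $U_e\simeq V'$ of $\Omega(b)$. Exchanging $e$ and $f$ defines $E_{f,x}$ and $U_f$. The isometries $m(a,h)$ normalize $U_e$ and $U_f$, and the stabilizer of $\F e$ is the union of the cosets $m(a,h)U_e$.

We write $g\to(a,h)$ when $g$ is conjugate in $\Ortho(b)$ to an element of $U_f\,m(a,h)\,U_e$. In that case $\det h=\det g$, and $h$ can be replaced with any of its conjugates. By Witt's theorem, we are free to adapt the pair $(e,f)$ to $g$.

\begin{lemma}\label{lemma:moves}
Let $g\in\Ortho(b)$, and let $x,x'$ be anisotropic vectors of $V'$.
\begin{enumerate}[(i)]
\item If $a:=b(g(e),f)\neq0$, then $g\to(a,h)$ for some $h$ such that $h(y)-g(y)\in\Vect(g(e),f)$ for all $y\in V'$.
\item If $g(e)=\mu f$, let $\varphi\in\Ortho(V')$ be the map $e^\bot/\F e\to f^\bot/\F f$ induced by $g$. Then $g\to(-\mu q(x)/2,\,\tau_x\varphi)$. In particular $\det\varphi=-\det g$.
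\item If $a$ is not an eigenvalue of $h$, then $m(a,h)\to\bigl(a\,q(x)/q(x'),\,\tau_x\tau_{x'}h\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some $u\in U_f$ takes $ae$ to $g(e)$, so $u^{-1}g\in m(a,h)U_e$ for some $h$. Given $y\in V'$, choose $\lambda$ such that $g(y+\lambda e)\in f^\bot$. The vector $u^{-1}g(y+\lambda e)$ lies in $h(y)+\F e$ and in $f^\bot$, so it equals $h(y)$. Finally $u(h(y))\in h(y)+\F f$.

(ii) A direct computation shows that $n_x:=E_{e,x}E_{f,2x/q(x)}E_{e,x}$ satisfies
$$n_x(e)=-\frac{2}{q(x)}f,\qquad n_x(f)=-\frac{q(x)}{2}e,\qquad (n_x)_{|V'}=\tau_x .$$
Hence $n_x^2=\id$ and $n_xg\in mU_e$, where $m:=m(-\mu q(x)/2,\tau_x\varphi)$. So $g\in U_eU_f\,m\,U_e$, and it remains to conjugate by an element of $U_e$.

(iii) Put $m:=m(a,h)$ and $m_0:=n_xn_{x'}=m(q(x)/q(x'),\tau_x\tau_{x'})$. We have $m_0\in U_eU_fU_eU_fU_e$. As $m_0$ normalizes $U_e$, the coset $m_0U_e$ meets $U_fU_eU_f$. This gives $u_1\in U_e$ and $u_2\in U_f$ such that $u_1u_2\in U_fm_0U_e$. Besides,
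$$E_{f,y}\,m\,E_{f,y}^{-1}=E_{f,\,y-a^{-1}h(y)}\,m,$$
so the assumption on $a$ shows that $m$ is conjugate to $u_2m$. It is therefore conjugate to $u_1u_2mu_1^{-1}\in U_f\,m_0m\,U_e$.
\end{proof}

\begin{lemma}\label{lemma:step}
Let $g\in\SO(b)\setminus\{\pm\id\}$.
\begin{enumerate}[(i)]
\item If $\nu\geq2$, then for infinitely many $a$ there exists $g'\neq\pm\id$ such that $g\to(a,g')$.
\item If $\nu=1$, there exist $a\in\F^*$ and $h\in\SO(V_0)$ such that $\ell(h)\leq d-1$ and $g\to(\lambda^2a,h)$ for all $\lambda\in\F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an isotropic vector $e$ such that $e':=g(e)\notin\F e$.

\vskip 1mm\noindent\textbf{Case 1: $b(e,e')\neq0$.}
We take $f\in\F e'$ and apply Lemma \ref{lemma:moves}(ii). Rescaling $x$ multiplies the first entry by an arbitrary square, and it leaves $\tau_x\varphi$ unchanged. If $\nu\geq2$, then $V'$ has more than two reflections, so we can ensure that $\tau_x\varphi\neq\pm\id$. If $\nu=1$, then $V'$ is anisotropic and $\varphi\neq\id$. We take $x=\varphi(y)-y\neq0$, and then $\tau_x\varphi$ fixes $y$.

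\vskip 1mm\noindent\textbf{Case 2: $b(e,e')=0$.}
Here $\nu\geq2$. For each $a\in\F^*$ there is an isotropic $f$ such that $b(e,f)=1$ and $b(e',f)=a$. Lemma \ref{lemma:moves}(i) gives $g\to(a,h)$. Suppose that $h=\varepsilon\id$ with $\varepsilon=\pm1$, and put $y:=e'-ae\in V'$. Then $g(y)-\varepsilon y$ lies in $\Vect(e',f)$. It is orthogonal to $e'$, so it lies in $\F e'$. This means that $g(e')+\varepsilon ae\in\F e'$, which determines $\varepsilon a$. Hence at most two values of $a$ must be discarded.
\end{proof}

\subsection{Splitting off all the hyperbolic planes}

We write $g\Rightarrow(a_1,\dots,a_\nu;h)$ if there are isometries $g_i$ of $H_{i+1}\bot\cdots\bot H_\nu\bot V_0$, for $0\leq i\leq\nu$, such that $g_0=g$, $g_\nu=h$ and $g_{i-1}\to(a_i,g_i)$ with respect to $(e_i,f_i)$.

\begin{lemma}\label{lemma:chain}
If $g\Rightarrow(a_1,\dots,a_\nu;h)$, then $g$ has a Gauss component $(A,h)$ such that $\det A=a_1\cdots a_\nu$, and $A$ is not scalar unless all the $a_i$ are equal.
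\end{lemma}

\begin{proof}
Let $N^+$ be generated by $U^+$ and the maps $[R;\id]$ with $R$ upper unitriangular. Let $N^-$ be generated by $U^-$ and the maps $[L;\id]$ with $L$ lower unitriangular. Then $U_{e_1}\subset N^+$ and $U_{f_1}\subset N^-$. The isometries of $H_1^\bot$ normalize $U_{e_1}$ and $U_{f_1}$, so by induction $g$ is conjugate to an element of $N^-[D;h]N^+$, where $D=\diag(a_1,\dots,a_\nu)$. Such an element lies in $U^-[LDR;h]U^+$ for some $L$ and $R$. If $LDR$ is scalar, then it equals $D$.
\end{proof}

Applying Lemma \ref{lemma:step} repeatedly, we obtain:

\begin{cor}\label{cor:start}
Let $g\in\SO(b)\setminus\{\pm\id\}$, and let $S$ be a finite subset of $\F^*$. There exist $a_1,\dots,a_\nu$ in $\F^*$ and $h\in\SO(V_0)$ such that $\ell(h)\leq d-1$ and $g\Rightarrow(a_1,\dots,a_{\nu-1},\lambda^2a_\nu;h)$ for all $\lambda\in\F^*$. If $\nu\geq2$, we can require that $a_1\notin S$.
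\end{cor}

\subsection{Regular elements}

Call $\beta\in(\F^*)^\nu$ \textbf{regular} if the $2\nu$ scalars $\beta_i^{\pm1}$ are distinct, and write $[\beta;h]$ for $[\diag(\beta);h]$. The tuples $\beta$ for which $\prod\beta_i$ lies in a given square class are Zariski dense, so some of them are regular.

\begin{lemma}\label{lemma:absorb}
Let $\beta$ be regular, let $h\in\Ortho(V_0)$, and let $r\in\SO(V_0)$ satisfy $\ell(r)\leq2\nu$. There exist $a_1,\dots,a_\nu$ such that $[\beta;h]\Rightarrow(\lambda_1^2a_1,\dots,\lambda_\nu^2a_\nu;rh)$ for all $\lambda_1,\dots,\lambda_\nu$ in $\F^*$.
\end{lemma}

\begin{proof}
Write $r=r_\nu\cdots r_1$ with $r_i=\tau_{x_i}\tau_{x'_i}$ and $x_i,x'_i\in V_0$, allowing $x_i=x'_i$. At the $i$-th step, apply Lemma \ref{lemma:moves}(iii) to the vectors $\lambda_ix_i$ and $x'_i$. This is possible because the eigenvalues in $\F$ on the remaining space are among $\pm1$ and the $\beta_j^{\pm1}$ with $j>i$.
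\end{proof}

\begin{lemma}\label{lemma:product}
Let $(A_1A_2,h_1h_2)$ be a Gauss component of $g$, where the eigenvalues of $A_i$ form a regular tuple $\beta^{(i)}$. Then $g$ is conjugate in $\Ortho(b)$ to a product $g_1g_2$ in which $g_i$ is conjugate in $\SO(b)$ to $[\beta^{(i)};h_i]$.
\end{lemma}

\begin{proof}
The isometry $s_i:=[A_i;h_i]$ is conjugate in $\SO(b)$ to $[\beta^{(i)};h_i]$. The group $U^+$ is a central extension of $W\otimes V_0$ by $\Lambda^2W$, and the same holds for $U^-$ with $W'$. By regularity, $s_i$ has no non-zero fixed vector in any of these four spaces. So $u\mapsto[u,s_i]$ is bijective on $U^+$ and on $U^-$. Hence every element of $U^-s_1$ is conjugate to $s_1$ under $U^-$, and every element of $s_2U^+$ is conjugate to $s_2$ under $U^+$. Finally $U^-[A_1A_2;h_1h_2]U^+=(U^-s_1)(s_2U^+)$.
\end{proof}

We will combine this lemma with the following result.

\begin{theo}[Sourour \cite{Sourour}]\label{theo:Sourour}
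Let $A\in\GL_\nu(\F)$, with $A$ non-scalar or $\nu=1$. Let $\beta,\beta'\in(\F^*)^\nu$ satisfy $\prod\beta_i\beta'_i=\det A$. Then $A$ is the product of a matrix with eigenvalues $\beta$ and of a matrix with eigenvalues $\beta'$.
\end{theo}

\section{Decompositions into commutators}\label{section:upper}

Unless stated otherwise, $\F$ is infinite and $d,\nu\geq1$. As $\Omega(b)$ is normal in $\Ortho(b)$, the function $\cl_{\Omega(b)}$ is invariant under conjugation by $\Ortho(b)$.

The centralizer of $[\beta;h]$ contains all the maps $[\beta';\id]$, and these realize all the spinor norms. So the conjugates of $[\beta;h]$ under $\SO(b)$ are conjugates under $\Omega(b)$.

Fix a regular tuple $\beta^0$ whose product is a square, and let $C$ be the class of $[\beta^0;\id]$ in $\Omega(b)$. This element also commutes with the reflections of $V_0$, so $C$ is a conjugacy class of $\Ortho(b)$. Exchanging each $e_i$ with $f_i$ shows that $C=C^{-1}$. In particular, every element of $C^2$ is a commutator of $\Omega(b)$.

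\subsection{One commutator}

\begin{lemma}\label{lemma:one}
Let $g\in\Omega(b)$, and let $c$ be a commutator of $\Ortho(V_0)$. Assume that for every finite $S\subset\F^*$ there exist $a_1,\dots,a_\nu$ such that
$$\forall\lambda\in\F^*,\quad g\Rightarrow(a_1,\dots,a_{\nu-1},\lambda^2a_\nu;c),$$
and such that $a_i\notin S$ for some $i<\nu$ if $\nu\geq2$. Then $g$ is a commutator of $\Omega(b)$. If $c=\id$, then $g\in C^2$.
\end{lemma}

\begin{proof}
Write $c=[\sigma,\rho]$. Since $[\sigma,\rho]=[\sigma,\rho\sigma]=[\sigma\rho,\rho]$, we can assume that $\det\rho=1$. Choose a regular $\beta$ such that $\prod\beta_i\in\theta(\rho)$. Given signs $\varepsilon_i$, put $\beta'_i:=\beta_i^{\varepsilon_i}$ and
$$s_1:=[\beta;\sigma\rho\sigma^{-1}],\qquad s_2:=[\beta';\rho^{-1}].$$
Both belong to $\Omega(b)$. We can conjugate $s_2^{-1}$ to $s_1$ by letting $\sigma$ act on $V_0$ and by exchanging $e_i$ and $f_i$ whenever $\varepsilon_i=1$. We choose the signs so that this conjugating isometry has determinant $1$.

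The scalar $\delta:=\prod\beta_i\beta'_i$ is a square. Apply the assumption with $S=\{\alpha:\alpha^\nu=\delta\}$. The product $a_1\cdots a_\nu$ is a square because $g\in\Omega(b)$ and $\theta(c)=1$, so after rescaling $a_\nu$ it equals $\delta$. By Lemma \ref{lemma:chain}, $g$ has a Gauss component $(A,c)$ with $\det A=\delta$, and $A$ is not scalar if $\nu\geq2$.

By Theorem \ref{theo:Sourour} and Lemma \ref{lemma:product}, a conjugate of $g$ equals $g_1g_2$, where $g_1$ and $g_2^{-1}$ are conjugate to $s_1$ in $\SO(b)$, hence in $\Omega(b)$. So $g_1g_2$ is a commutator of $\Omega(b)$.

If $c=\id$, we take instead $\sigma=\rho=\id$ and $\beta=\beta'=\beta^0$, and we find that $g_1,g_2\in C$.
\end{proof}

\subsection{Several commutators}

\begin{prop}\label{prop:several}
Let $g\in\Omega(b)$ and $\gamma\geq1$. Assume that one of the following holds:
\begin{enumerate}[(i)]
\item $g=[\beta;h]$, where $\beta$ is regular and $h\in X(\gamma,(4\gamma-2)\nu)$;
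\item $\gamma\geq2$ and $g$ has a Gauss component $(A,h)$ with $h\in X(\gamma,(4\gamma-4)\nu)$.
\end{enumerate}
Then $g$ is a product of $\gamma$ commutators of $\Omega(b)$. If the commutators in the expression of $h$ are trivial, then $g\in C^{2\gamma}$.
\end{prop}

\begin{proof}
We use induction on $\gamma$. In case (i) with $\gamma=1$, there is an $r\in\SO(V_0)$ such that $\ell(r)\leq2\nu$ and $rh$ is a commutator. We conclude by Lemmas \ref{lemma:absorb} and \ref{lemma:one}.

Let $\gamma\geq2$, and consider case (ii). The expression of $h$ involves an even number of reflections, so $h=h_1h_2$ with
$$h_1\in X(1,2\nu),\qquad h_2\in X\bigl(\gamma-1,(4(\gamma-1)-2)\nu\bigr).$$
Put $a:=(\alpha,\dots,\alpha)$ if $A=\alpha\id$, and $a:=(\det A,1,\dots,1)$ otherwise. By Zariski density, there is a $\beta$ such that $\prod\beta_i\in\theta(h_1)$ and both $\beta$ and $\beta':=(a_i/\beta_i)_i$ are regular. Then $A$ is a product of two matrices with eigenvalues $\beta$ and $\beta'$: this is clear if $A$ is scalar, and it is Theorem \ref{theo:Sourour} otherwise. By Lemma \ref{lemma:product}, $g$ is a product of conjugates of $[\beta;h_1]$ and $[\beta';h_2]$. These elements lie in $\Omega(b)$, and case (i) applies to them with the integers $1$ and $\gamma-1$.

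In case (i) with $\gamma\geq2$, Lemma \ref{lemma:absorb} removes $2\nu$ reflections from $h$ (or all of them, if there are fewer). By Lemma \ref{lemma:chain}, we are then in case (ii).

None of these steps introduces a non-trivial commutator of $\Ortho(V_0)$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
If $\F$ is finite or $d=0$, then $\gamma(d,\nu)=1$ and Theorem \ref{theo:known} applies. Otherwise, let $g\in\Omega(b)\setminus\{\pm\id\}$, and take $h$ as in Corollary \ref{cor:start}. The integer $\ell(h)$ is even and at most $d-1$.

If $d\leq2$, then $h=\id$, and $g\in C^2$ by Lemma \ref{lemma:one}. If $d\geq3$, then $\gamma:=\gamma(d,\nu)\geq2$ and $\ell(h)\leq4(\gamma-1)\nu+1$. By parity, $\ell(h)\leq4(\gamma-1)\nu$. Proposition \ref{prop:several}(ii) yields $g\in C^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uinv}]
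By Theorem \ref{theo:upper} we can assume that $d\geq3$, so that $\F$ is infinite. An anisotropic form that becomes isotropic over $\F(\sqrt{-1})$ contains a plane $\langle\alpha,\alpha\rangle$ \cite[Chapter VII]{Lam}. So every subspace of $V_0$ is an orthogonal sum of such planes and of at most $u$ lines.

On $\langle\alpha,\alpha\rangle$, the map $-\id$ is the commutator of $\diag(1,-1)$ and of the exchange of the two basis vectors. Hence every involution of $V_0$ is a product of one commutator and of at most $u$ reflections. Every element of $\Ortho(V_0)$ is a product of two involutions \cite{Wonenburger}, so $\SO(V_0)=X(2,2u)$. We conclude by Corollary \ref{cor:start} and Proposition \ref{prop:several}(ii). For number fields one can take $u=4$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:element}}

Gauss components exist by Corollary \ref{cor:start}. The upper bound is Proposition \ref{prop:several}(ii), applied with $\gamma+1$.

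For the lower bound, let $\pi:W^\bot\to V_0$ be the projection along $W$. Every isotropic vector of $W^\bot$ lies in $W$. For $g\in\Ortho(b)$, put $D(g):=W^\bot\cap g^{-1}(W^\bot)$ and $j:=\dim(W\cap g^{-1}(W))$. Then $\dim D(g)=d+j$ and $D(g)\cap W=W\cap g^{-1}(W)$. So $\pi(D(g))=V_0$, and we can define $\Phi(g)\in\Ortho(V_0)$ by
$$\Phi(g)(\pi(x))=\pi(g(x))\qquad(x\in D(g)).$$
Clearly $\Phi(g^{-1})=\Phi(g)^{-1}$. The maps $\Phi(g_1g_2)$ and $\Phi(g_1)\Phi(g_2)$ agree on the image under $\pi$ of $\{x\in D(g_2):g_1g_2(x)\in W^\bot\}$. This image has codimension at most $\nu$, so the two maps differ by a product of at most $\nu$ reflections.

Now let $g=u^-[A;h]u^+$, with $u^\pm\in U^\pm$, be a product of $p\geq1$ commutators of $\Ortho(b)$. Then $\Phi(g)$ is a product of $p$ commutators and of at most $(4p-1)\nu$ reflections. On the other hand $\Phi(g)=\Phi(u^-)h$, because $[A;h]u^+$ stabilizes $W$. The map $u^-$ fixes pointwise a subspace of codimension at most $\nu$ of $V_0$, since $(u^--\id)(V_0)\subset W'$. Hence $\ell(\Phi(u^-))\leq\nu$, and $h\in X(p,4p\nu)$. \qed

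\section{Orthogonal groups over valued fields}\label{section:lower}

In this section, $\F$ is one of the following fields:
\begin{itemize}
\item $k((t_1))\cdots((t_r))$, where $r\geq1$ and $k$ is algebraically closed of characteristic other than $2$;
\item a non-archimedean local field with residue field $k$ of odd order, in which case $r=1$ and $t_1$ is a uniformizer.
\end{itemize}
Let $v:\F^*\to\Z^r$ be the usual henselian valuation, and $\mathcal O$ its ring. The set $T$ of the square-free monomials in $t_1,\dots,t_r$ represents $\Z^r/2\Z^r$.

For $t\in T$, Springer's residue map $\partial_t:\mathrm W(\F)\to\mathrm W(k)$ between Witt groups is defined as follows. If $t'\in T$ and $u$ is a unit, it takes $\langle t'u\rangle$ to $\langle\overline u\rangle$ when $t'=t$, and to $0$ otherwise. The rank of the anisotropic part of a form is the sum of the corresponding ranks for its residues \cite[Chapter VI]{Lam}.

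We extend $v$ to $\F(z)$ by the Gauss valuation, whose residue field is $k(z)$. This gives residue maps $\partial_t:\mathrm W(\F(z))\to\mathrm W(k(z))$. We will use twice the following consequence of the Gram--Schmidt process.
\begin{enumerate}
\item[(GS)] Let $(c_{ij})$ be a symmetric matrix such that $c_{ii}\neq0$ and $2v(c_{ij})>v(c_{ii})+v(c_{jj})$ for $i\neq j$. Then it is non-degenerate and has the same residues as $\diag(c_{ii})$.
\end{enumerate}

\subsection{The residues of an isometry}

To $g\in\Ortho(b)$ we attach the non-degenerate symmetric form
$$Q_g(x,y):=z\,b(x,y)+\tfrac12\bigl(b(g(x),y)+b(x,g(y))\bigr)$$
on $V\otimes\F(z)$, and we put
$$R_t(g):=\partial_t[Q_g]\in\mathrm W(k(z)).$$
Each $R_t$ is a class function. By (GS), applied in a $Q_g$-orthogonal basis, it is locally constant for the valuation topology.

An orthogonal basis $(x_i)$ of $V$ defines a \textbf{norm}
$$N\Bigl(\sum\lambda_ix_i\Bigr):=\min_i v\bigl(\lambda_i^2q(x_i)\bigr),$$
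which satisfies $2v(b(x,y))\geq N(x)+N(y)$. We can rescale the basis so that $q(x_i)\in T\mathcal O^*$. For $t\in T$, the $k$-vector space
$$V_t:=\{x:N(x)\geq v(t)\}\big/\{x:N(x)>v(t)\}$$
has for a basis the classes of the $x_i$ such that $v(q(x_i))=v(t)$. The reduction of $t^{-1}b$ is a non-degenerate form $b_t$ on $V_t$, whose Witt class is $\partial_t[b]$. Let $K_N$ be the group of the isometries that preserve $N$. It acts on each $V_t$ by isometries.

More generally, let $Y$ be a totally isotropic subspace, and $N$ a norm on $Y^\bot/Y$. Let $K(Y,N)$ be the group of the isometries that stabilize $Y$ and induce an element of $K_N$. For $g\in K(Y,N)$, we denote by $g_t$ the induced isometry of $(Y^\bot/Y)_t$.

\begin{lemma}\label{lemma:adapted}
Every $g\in\Ortho(b)$ belongs to some group $K(Y,N)$. Whenever $g\in K(Y,N)$, one has $R_t(g)=[Q_{g_t}]$ for all $t\in T$.
\end{lemma}

\begin{proof}
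Let $Y$ be the sum of the primary components of $g$ whose eigenvalues have positive valuation. This makes sense because $v$ is henselian. The space $Y$ is totally isotropic, and the eigenvalues of the induced isometry $g'$ of $Y^\bot/Y$ are units. So $g'(M)=M$ for some finitely generated $\mathcal O$-module $M$ that spans $Y^\bot/Y$.

This module has an orthogonal basis $(x_i)$: split off a vector at which $v\circ q$ is minimal, and continue. Write $g'(x_j)=\sum_i g_{ij}x_i$. As $g'^{-1}$ is the adjoint of $g'$, the scalars $g_{ij}q(x_i)/q(x_j)$ are entries of $g'^{-1}$. So they lie in $\mathcal O$, as do the $g_{ij}$. Multiplying, we get $v(g_{ij}^2q(x_i))\geq v(q(x_j))$. Thus the norm attached to $(x_i)$ satisfies $N\circ g'\geq N$. The same holds for $g'^{-1}$, so $g\in K(Y,N)$.

Now let $g$ be any element of a group $K(Y,N)$. The space $Y\otimes\F(z)$ is totally isotropic for $Q_g$, and its orthogonal is $Y^\bot\otimes\F(z)$. So $Q_g$ is Witt-equivalent to $Q_{g'}$. Extend $N$ to $(Y^\bot/Y)\otimes\F(z)$. We have $2v(Q_{g'}(x,y))\geq N(x)+N(y)$, and the reduction of $t^{-1}Q_{g'}$ is $Q_{g_t}$. Lift orthogonal bases of all the forms $Q_{g_t}$. The Gram matrix of $Q_{g'}$ on the lifted vectors satisfies the assumption of (GS); for vectors of distinct types $t$ and $t'$, this is because $v(tt')\notin2\Z^r$. The formula follows.
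\end{proof}

\begin{lemma}\label{lemma:Lipschitz}
For $g,g'\in\Ortho(b)$, there are at most $\rk(g-g')$ elements $t\in T$ such that $R_t(g)\neq R_t(g')$.
\end{lemma}

\begin{proof}
Put $j:=\rk(g-g')$. The forms $Q_g$ and $Q_{g'}$ agree on $\Ker(g-g')$, so $[Q_g]-[Q_{g'}]$ is represented by a diagonal form of rank $2j$. By Lemma \ref{lemma:adapted}, the ranks of $R_t(g)$ and $R_t(g')$ both have the parity of the rank of $\partial_t[b]$. So each non-zero difference $R_t(g)-R_t(g')$ accounts for at least two of the $2j$ diagonal entries.
\end{proof}

\subsection{Approximating an isometry by one that preserves a norm}

In the rest of this section, $k$ is algebraically closed. Given a norm on $V$, put $m_t:=\dim V_t$. Then $\nu=\sum_t\lfloor m_t/2\rfloor$, and $d$ is the number of the $t$ for which $m_t$ is odd.

\begin{lemma}\label{lemma:approx}
Let $N$ be a norm on $V$, where $\nu=0$ is allowed. Every $g\in\Ortho(b)$ is the product of at most $\nu$ reflections and of an element of $K_N$.
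\end{lemma}

\begin{proof}
Units are squares, so we can assume that $q(x_i)\in T$ for the basis that defines $N$. Call $x\neq0$ \emph{good} if $v(q(x))=N(x)$. The reflection along a good vector lies in $K_N$. Let $x,x'$ be good with $q(x)=q(x')$. Since $q(x+x')+q(x-x')=4q(x)$, one of the vectors $x\pm x'$ is good. Hence $\tau_{x-x'}$ or $\tau_{x'}\tau_{x+x'}$ is an element of $K_N$ that takes $x$ to $x'$.

We argue by induction on $n$, the case $n=0$ being trivial. The conclusion is unaffected if we multiply $g$ on either side by an element of $K_N$.

\vskip 1mm\noindent\textbf{Case 1: some $m_t$ is odd.}
For $t'\in T$, let $L_{t'}\subset V_{t'}\times V_{t'}$ be the reduction of the set of the pairs $(x,g(x))$ whose two entries have norm at least $v(t')$. It is totally isotropic for $b_{t'}\bot-b_{t'}$, so $\dim L_{t'}\leq m_{t'}$.

Apply Gaussian elimination to the graph of $g$, each time pivoting at a coordinate where the minimum that defines the norm is reached. This produces a basis of the graph whose reductions, after rescaling, are independent. So $\sum\dim L_{t'}\geq n$, and therefore $\dim L_t=m_t$.

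As $m_t>2\lfloor m_t/2\rfloor$, the two projections of $L_t$ cannot both be totally isotropic. Hence there is an $x$ such that $N(x)\geq v(t)$, $N(g(x))\geq v(t)$ and $v(q(x))=v(t)$. Both $x$ and $g(x)$ are good, and we can rescale $x$ so that $q(x)=t=q(x_i)$ for some $i$. After multiplying $g$ on both sides by elements of $K_N$, we have $g(x_i)=x_i$. The induction hypothesis applies to $x_i^\bot$, whose Witt index is still $\nu$.

\vskip 1mm\noindent\textbf{Case 2: all the $m_t$ are even.}
One of the vectors $g(x_1)\pm x_1$ is anisotropic, so $\tau g(x_1)=\pm x_1$ for some reflection $\tau$. We apply the induction hypothesis to the restriction of $\tau g$ to $x_1^\bot$, whose Witt index is $\nu-1$.
\end{proof}

\subsection{The key inequality}

Let $\psi_t(g)\in\Z/2$ be the parity of the order at $z=1$ of the determinant of $R_t(g)$. It depends only on the Witt class. This defines a locally constant class function
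$$\psi:\Ortho(b)\longrightarrow(\Z/2)^T.$$
For $\xi\in(\Z/2)^T$, we denote by $|\xi|$ the number of non-zero coordinates of $\xi$.

Let $g\in K(Y,N)$. The order of $\det Q_{g_t}$ at $z=1$ is the multiplicity of $-1$ as an eigenvalue of $g_t$. By Lemma \ref{lemma:adapted}, it follows that $(-1)^{\psi_t(g)}=\det g_t$. Hence \emph{$\psi$ is a homomorphism on each group $K(Y,N)$}. All these groups contain $-\id$. Using also Lemma \ref{lemma:Lipschitz}, we obtain, for all $g,g'\in\Ortho(b)$,
\begin{equation}\label{eq:psi}
\psi(-g)=\psi(g)+\psi(-\id),\qquad|\psi(-\id)|=d,\qquad|\psi(g)-\psi(g')|\leq\rk(g-g').
\end{equation}

\begin{lemma}[Key lemma]\label{lemma:key}
If $d\geq1$, then $\bigl|\psi([\sigma,\rho]g)-\psi(g)\bigr|\leq4\nu$ for all $\sigma,\rho,g$ in $\Ortho(b)$.
\end{lemma}

\begin{proof}
Choose $K=K(Y,N)$ containing $g$, and put $j:=\dim Y$. Call $\sigma$ \emph{generic} if $b$ induces a perfect pairing between $Y$ and $\sigma(Y)$.

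\vskip 1mm\noindent\textbf{Step 1: Generic isometries are dense.}
They exist, and since $Y^\bot$ contains an anisotropic vector they exist with either determinant. The Cayley map $A\mapsto\sigma(\id+A)(\id-A)^{-1}$, where $A$ is skew-adjoint, has Zariski dense image in the irreducible variety $\sigma\,\SO(b)$. So the determinant of the pairing is a non-zero rational function of $A$. It is non-zero at points arbitrarily close to $A=0$. As $\psi$ is locally constant, we can assume that $\sigma$ and $\rho$ are generic.

\vskip 1mm\noindent\textbf{Step 2: A generic $\sigma$ satisfies $\rk(\sigma-\kappa)\leq\nu$ for some $\kappa\in K$.}
Take dual bases $(y_i)$ of $Y$ and $(y'_i)$ of $\sigma(Y)$. The product of the $j$ reflections along the vectors $y_i-y'_i$ takes $\sigma(Y)$ to $Y$. The space $Y^\bot/Y$ has Witt index $\nu-j$, and its reflections lift to reflections of $V$ that stabilize $Y$. By Lemma \ref{lemma:approx}, at most $\nu-j$ further reflections bring us into $K$.

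\vskip 1mm\noindent\textbf{Step 3: Conclusion.}
Approximate $\sigma$ and $\rho$ in this way by $\kappa$ and $\kappa'$. Then $[\sigma,\rho]g-[\kappa,\kappa']g$ has rank at most $4\nu$. Moreover $\psi([\kappa,\kappa']g)=\psi(g)$, because $\psi$ is a homomorphism from $K$ to an abelian group. The result follows from \eqref{eq:psi}.
\end{proof}

\begin{theo}\label{theo:MW}
Let $\F=k((t_1))\cdots((t_r))$ with $k$ algebraically closed, and let $h\in\Ortho(b)$. If $-h$ is a product of $\gamma\geq1$ commutators of $\Ortho(b)$, then
$$d\leq\ell(h)+4(\gamma-1)\nu .$$
\end{theo}

\begin{proof}
We can assume that $d\geq1$. Write $-h=c^{-1}[\sigma,\rho]$, where $c$ is a product of $\gamma-1$ commutators. Then $\sigma\rho\sigma^{-1}=-ch\rho$, so $\psi(\rho)=\psi(-\id)+\psi(ch\rho)$. By Lemma \ref{lemma:key} and \eqref{eq:psi},
$$d=|\psi(ch\rho)-\psi(\rho)|\leq|\psi(ch\rho)-\psi(h\rho)|+|\psi(h\rho)-\psi(\rho)|\leq4(\gamma-1)\nu+\ell(h).\qedhere$$
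\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
By Theorem \ref{theo:upper}, only the lower bound for $d\geq3$ remains. Here $\theta(-\id)=\det b$ is not a square, so $-\id\notin\Omega(b)$ and $\PO(b)=\Omega(b)$. Being isotropic, $q$ represents every scalar. Choose $x,y$ such that $q(x)=\det b$ and $q(y)=1$. Put $h:=\tau_x$ if $n$ is odd, and $h:=\tau_x\tau_y$ if $n$ is even. Then $-h\in\Omega(b)$ and $\ell(h)\leq2$.

The form $\langle t_1,\dots,t_d\rangle$ stays anisotropic over $\overline{k_0}((t_1))\cdots((t_d))$. By Theorem \ref{theo:MW}, if $-h$ is a product of $\gamma\geq 1$ commutators then $d-2\leq4(\gamma-1)\nu$. This means that $\gamma\geq\gamma(d,\nu)$.
\end{proof}

\section{Local and global fields}\label{section:arith}

\subsection{A sufficient condition}

\begin{prop}\label{prop:sufficient}
Let $\F$ be any field of characteristic other than $2$. If $d=3$, $\nu\geq2$ and $V_0$ becomes isotropic over $\F(\sqrt{-1})$, then every element of $\Omega(b)$ is a commutator.
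\end{prop}

\begin{proof}
Here $\F$ is infinite and $V_0\simeq\langle\alpha,\alpha,\alpha'\rangle$. Let $g\in\Omega(b)\setminus\{\id\}$. Lemma \ref{lemma:step}(i) leads from $g$ to an isometry $g'\neq\id$ of determinant $1$ of $H_{\nu-1}\bot H_\nu\bot V_0$. By Lemma \ref{lemma:one}, it suffices to find a commutator $c$ of $\Ortho(V_0)$ with the following property: for infinitely many $a$, there is an $a'$ such that $g'\Rightarrow(a,\lambda^2a';c)$ for all $\lambda\in\F^*$.

\vskip 1mm\noindent\textbf{Case 1: $b(e,g'(e))\neq0$ for some isotropic $e$.}
By Lemma \ref{lemma:moves}(ii), we have $g'\to(\mu q(w),\tau_w\varphi)$ for every anisotropic $w\in H_\nu\bot V_0$, where $\mu$ and $\varphi$ are fixed and $\det\varphi=-1$. Rescaling $w$ gives infinitely many values of $a$.

If $\varphi=-\id$, take $w\in\F(e_\nu+f_\nu)$. Then $\tau_w\varphi$ maps $e_\nu$ to $f_\nu$ and acts as $-\id$ on $V_0$. Apply Lemma \ref{lemma:moves}(ii) again, with $x$ on the third axis of $V_0$. We obtain $c=-\tau_x$, which is $-\id$ on $\langle\alpha,\alpha\rangle$ and fixes $x$. We saw in the proof of Corollary \ref{cor:uinv} that this is a commutator.

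Otherwise $\varphi\neq\pm\id$. Since $H_\nu\bot V_0$ has Witt index $1$, we can conjugate $\varphi$ so that $\varphi(e_\nu)\in\F f_\nu$. The induced isometry of $V_0$ has determinant $1$, so it can be written $\tau_w\tau_x$ with $w,x\in V_0$. For this $w$, the map $\tau_w\varphi$ takes $e_\nu$ into $\F f_\nu$ and induces $\tau_x$. Lemma \ref{lemma:moves}(ii) then yields $c=\id$.

In both situations, rescaling $x$ provides the factor $\lambda^2$.

\vskip 1mm\noindent\textbf{Case 2: $b(e,g'(e))=0$ for every isotropic $e$.}
The quadratic form $x\mapsto b(x,g'(x))$ is then a multiple of $q$, so $g'+g'^{-1}$ is scalar. The dimension is odd, so $1$ is an eigenvalue of $g'$, and hence $(g'-\id)^2=0$. Thus $g'-\id$ is skew-adjoint, and its range is a totally isotropic plane. By Witt's theorem, all such isometries are conjugate.

Consequently, for each $a\notin\{0,\pm1\}$, the isometry $g'$ is conjugate to $[A;\id]$, where $A$ is the transvection
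$$A=\begin{bmatrix}a&-(a-1)^2\\1&2-a\end{bmatrix}$$
of $\Vect(e_{\nu-1},e_\nu)$. Writing $A=L\diag(a,a^{-1})R$ with $L$ lower and $R$ upper unitriangular, we get $g'\to(a,m(a^{-1},\id))$. Finally $m(a^{-1},\id)\to(\lambda^2a^{-1},\id)$ by Lemma \ref{lemma:moves}(iii).
\end{proof}

\subsection{A local obstruction}

\begin{lemma}\label{lemma:finite}
Let $k$ be a finite field of odd order in which $-1$ is a square, and let $g$ be an isometry of a non-degenerate symmetric bilinear space $E$ over $k$. If $[Q_g]\in\mathrm W(k(z))$ is invariant under $z\mapsto-z$, then $E$ is hyperbolic.
\end{lemma}

\begin{proof}
Split $E$ orthogonally into the primary components $E_p$ of the selfadjoint map $-\frac12(g+g^{-1})$, where $p$ runs over the monic irreducible polynomials. Let $Q_p(z)$ be the restriction of $Q_g$ to $E_p$. Its determinant is a scalar times a power of $p$, so its second residue vanishes at every other prime. Let $p^-$ be the monic multiple of $p(-z)$.

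By the assumption, $[Q_p(z)]-[Q_{p^-}(-z)]$ has no second residue at any prime of $k[z]$. By Milnor's exact sequence \cite[Chapter IX]{Lam}, it comes from $\mathrm W(k)$. Over $k((1/z))$, the form $Q_p(z)$ is equivalent to $z$ times the form of $E_p$. Taking the second residue at infinity, we get $[E_p]+[E_{p^-}]=0$. So $E_p\bot E_{p^-}$ is hyperbolic when $p\neq p^-$.

Suppose that $p=p^-$, and let $\zeta$ be a root of $p$. Then $\zeta\neq\pm1$. Either $\zeta=0$, or $k(\zeta)$ is a quadratic extension of $k(\zeta^2)$. In both cases $\zeta^2-1$ is a square in $k(\zeta)$. So the distinct roots $\mu,\mu^{-1}$ of $X^2+2\zeta X+1$ lie in $k(\zeta)$. They are not conjugate over $k$, because an automorphism that takes $\mu$ to $\mu^{-1}$ would fix $\zeta$. Hence $E_p$ is the direct sum of the primary components of $g$ attached to $\mu$ and to $\mu^{-1}$. Both are totally isotropic, so $E_p$ is hyperbolic.
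\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\F$ be a non-archimedean local field of odd residue characteristic in which $-1$ is a square. Assume that $d=3$. For any reflection $\tau$, the isometry $-\tau$ is not a commutator of $\Ortho(b)$.
\end{prop}

\begin{proof}
Suppose that $-\tau=[\sigma,\rho]$, so that $\rho$ is conjugate to $-\tau\rho$. As $|T|=2$, Lemma \ref{lemma:Lipschitz} gives a $t\in T$ such that $R_t(\tau\rho)=R_t(\rho)$. For every $g$ we have $Q_{-g}(z)=-Q_g(-z)$, and $-1$ is a square. So $R_t(\rho)$ is invariant under $z\mapsto-z$.

By Lemmas \ref{lemma:adapted} and \ref{lemma:finite}, $\partial_t[b]=0$. The other residue of $b$ has odd rank over a finite field, so its anisotropic part has rank $1$. This gives $d=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:arith}}

Since $n$ is odd, $\PO(b)=\Omega(b)$. The width is at most $2$ by Theorem \ref{theo:upper}. It equals $1$ if $V_0$ is isotropic over $\F(\sqrt{-1})$, by Proposition \ref{prop:sufficient}.

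Assume that $V_0$ stays anisotropic over $\F(\sqrt{-1})$. Choose $x$ such that $q(x)=\det b$, so that $-\tau_x\in\Omega(b)$. Recall that a ternary form over a non-archimedean local field becomes isotropic over every quadratic extension.

If $\F$ is local, it follows that $-1$ is a square in $\F$, and Proposition \ref{prop:obstruction} shows that $-\tau_x$ is not a commutator.

If $\F$ is global, the Hasse--Minkowski theorem gives a place of $\F(\sqrt{-1})$ at which $V_0$ is anisotropic. This place is non-archimedean, and it has local degree $1$ over a place $\mathfrak p$ of $\F$. So $-1$ is a square in $\F_{\mathfrak p}$, and $\mathfrak p$ is not dyadic by the assumption on $\F$. By Proposition \ref{prop:obstruction}, $-\tau_x$ is not a commutator over $\F_{\mathfrak p}$, and hence it is not one over $\F$. \qed

\end{document}
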